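\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\md}{\mbox{-}\mathrm{mod}}
\newcommand{\smd}{\mbox{-}\underline{\mathrm{mod}}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\oHom}{\overline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Th}{Th}

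\title{Which algebras admit exceptional model structures?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C. Zhang and P. Zhang decided the existence of exceptional Hovey triples for two families of Nakayama algebras. We decide it for every representation-finite Artin algebra $A$. Such a triple exists in $A\md$ if and only if some indecomposable module $Q$ with $\Ext^1_A(Q,A\oplus Q)=0$ lies outside the thick subcategory generated by $A$, $DA$ and $\tau Q$. For a connected non-selfinjective Nakayama algebra, this means that there is a non-projective Gorenstein projective module. For a connected representation-finite selfinjective algebra over an algebraically closed field, it means that $\tau$ is not a power of $\Omega$ on objects, and we give the resulting arithmetic condition in every Dynkin type. Over an arbitrary Artin algebra, we prove that the trivial class of a Hovey triple is functorially finite. Hence CM-free algebras and symmetric algebras have no exceptional Hovey triples, whatever their representation type.

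\vskip5pt
{\it Keywords and phrases.} Exceptional Hovey triple, rigid module, thick subcategory, Nakayama algebra, selfinjective algebra.

\vskip5pt
2020 Mathematics Subject Classification. 18N40, 16G10, 16G60, 16G70, 18G65.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{Exceptional Hovey triples}
Let $A$ be an Artin algebra. Hovey's correspondence \cite{Hov} identifies the abelian model structures on $A\md$ with the Hovey triples $(\C,\F,\W)$. For such a triple we write
\[\Z=\C\cap\F,\qquad \omega=\C\cap\F\cap\W .\]
The homotopy category is $\Z/\omega$, and it is triangulated by Nakaoka and Palu \cite{NP}. In the hereditary case this has a simple explanation: $\Z$ is a Frobenius category whose projective-injective objects are those of $\omega$. C. Zhang and P. Zhang \cite{ZZ} call a triple \emph{exceptional} when this property fails. An exceptional triple is of \emph{Type} I if $\Z$ is nevertheless Frobenius, and of \emph{Type} II otherwise.

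Using a construction of Gillespie \cite{Gil}, they settled the existence problem for two families of quotients of the path algebra of the oriented cycle $C_n$ \cite[Theorems A and B]{ZZ}. The selfinjective algebra $kC_n/J^t$, where $J$ is the arrow ideal, has an exceptional triple exactly when $\gcd(n,t)\ge2$ and $t\ge3$. For $n\ge2$, the algebra with a single zero relation of length $t$ has one exactly when $t=dn$ with $d\ge2$. To our knowledge these were the only such classifications. We solve the problem for all representation-finite algebras.

\subsection{Exceptional Hovey triples by rigid modules}
Let $\Th(A)$ be the set of thick subcategories of $A\md$ containing $A\oplus DA$, and let $\langle M\rangle$ be the smallest one containing a module $M$. The trivial class $\W$ of a Hovey triple always belongs to $\Th(A)$. The symbol $\perp$ refers to $\Ext^1_A$.

\vskip5pt
\noindent{\bf Theorem A.} (Theorem \ref{thm:crit}) {\it Let $A$ be a representation-finite Artin algebra.

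$(1)$ There is an exceptional Hovey triple in $A\md$ if and only if some indecomposable module $Q$ satisfies
\[\Ext^1_A(Q,A\oplus Q)=0\qquad\text{and}\qquad Q\notin\langle\tau Q\rangle .\]

$(2)$ A given $\W\in\Th(A)$ is the trivial class of an exceptional Hovey triple if and only if such a $Q$ can be chosen with $\tau Q\in\W$ and $Q\notin\W$. In this case $(Q^\perp,(Q^\perp\cap\W)^\perp,\W)$ is such a triple.}
\vskip5pt

The key point is that a triple is exceptional precisely when the exact category $\C$ has a projective object outside $\W$.

\subsection{Exceptional Hovey triples by Nakayama algebras}
An algebra is \emph{CM-free} if its finitely generated Gorenstein projective modules are all projective.

\vskip5pt
\noindent{\bf Theorem B.} (Theorem \ref{thm:nak}) {\it Let $A$ be a connected Nakayama algebra which is not selfinjective. Then $A\md$ has an exceptional Hovey triple if and only if $A$ is not CM-free. Moreover, every $\W\in\Th(A)$ other than $A\md$ is the trivial class of an exceptional Hovey triple.}
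\vskip5pt

By Ringel \cite{Rin}, this condition can be read off from the Kupisch series. For a single relation it becomes $t=dn$ with $d\ge 2$.

\subsection{Exceptional Hovey triples by selfinjective algebras}
Let $A$ be a connected, non-semisimple, representation-finite selfinjective algebra over an algebraically closed field $k$. Its stable Auslander--Reiten quiver is $\mathbb Z\Delta/\langle\phi\tau^r\rangle$, where $\Delta$ is a Dynkin diagram, $r\ge1$, and $\phi$ is an automorphism of $\Delta$ with a fixed vertex \cite{Rie,Asa}. Let $\theta$ be the order of $\phi$.

\vskip5pt
\noindent{\bf Theorem C.} (Theorem \ref{thm:self}) {\it For such an algebra the following are equivalent.

$(1)$ There is an exceptional Hovey triple in $A\md$.

$(2)$ $\Th(A)$ has a member other than $\add A$ and $A\md$.

$(3)$ There is no $l\in\mathbb Z$ such that $\tau M\cong\Omega^lM$ for all indecomposable non-projective modules $M$.

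$(4)$ The triple $(\Delta,r,\theta)$ satisfies condition $(*)$ of the following table.}
\[
\begin{array}{l|c|l}
\Delta&\theta&(*)\\ \hline
\mathbb A_1&1&\text{never}\\
\mathbb A_m,\ m\ge2&1&\gcd(r,m+1)>1\\
\mathbb A_m,\ m\ge3\text{ odd}&2&\gcd(r+\frac{m+1}2,\,m+1)>1\\
\mathbb D_m,\ m\ge4&1,2&\gcd(r,m-1)>1\\
\mathbb D_4&3&\text{always}\\
\mathbb E_6&1,2&\gcd(r,6)>1\\
\mathbb E_7&1&3\mid r\\
\mathbb E_8&1&\gcd(r,15)>1
\end{array}
\]

For $kC_n/J^t$ one has $(\Delta,r,\theta)=(\mathbb A_{t-1},n,1)$, so the first two rows give \cite[Theorem A(1)]{ZZ}. Conditions (2)--(4) concern only the stable category. They are close to K\"ohler's classification of thick subcategories in the standard case \cite{Koh}, and to the computation of stable Calabi--Yau dimensions (see \cite{IV} and its references). We treat them directly, since (1) requires a proper thick subcategory that contains a non-projective rigid module.

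The particular triple constructed in \cite[Theorem A(2)]{ZZ} is of Type I if $\gcd(n,t)=2$ and of Type II otherwise. When all triples are considered, both types usually occur.

\vskip5pt
\noindent{\bf Theorem D.} (Theorem \ref{thm:type}) {\it Let $A=kC_n/J^t$ with $\gcd(n,t)\ge2$ and $t\ge3$. An exceptional Hovey triple of Type {\rm I} exists if and only if $t\ge4$. One of Type {\rm II} exists if and only if $n\ge3$.}

\subsection{Arbitrary Artin algebras}
Gillespie's construction starts from a complete cotorsion pair $(\W,\W^\perp)$, which is not part of the definition of a Hovey triple. We show that in $A\md$ it always exists.

\vskip5pt
\noindent{\bf Theorem E.} (Theorem \ref{thm:ff}) {\it Over any Artin algebra $A$, the trivial class of a Hovey triple in $A\md$ is functorially finite. Consequently every Hovey triple in $A\md$ arises from Gillespie's construction.}

\vskip5pt
\noindent{\bf Corollary F.} (Corollary \ref{cor:none}) {\it If $A$ is CM-free or symmetric, then no Hovey triple in $A\md$ is exceptional.}
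\vskip5pt

Together, Theorems \ref{thm:crit} and \ref{thm:ff} characterize the Artin algebras having an exceptional triple with $\C$ covariantly finite. This restriction on $\C$ is automatic in finite representation type. We do not know whether it can be dropped in infinite type. Theorem E and Corollary F do not need it.

\subsection{Organisation}
The results that we quote are collected in \S2. Theorems A and B are proved in \S3 and \S4, Theorems C and D in \S5, and Theorem E and Corollary F in \S6. The appendix, \S7, contains the computation in $\mathbb Z\Delta$ used for Theorem C.

\section{\bf Preliminaries}

\subsection{Cotorsion pairs}
Throughout, $A$ is an Artin algebra, $D$ is the standard duality, $\tau=D\mathrm{Tr}$, and $\Omega$ is the syzygy. Modules are finitely generated, except in the proof of Theorem \ref{thm:ff}. Subcategories are full and closed under finite direct sums and direct summands. A subcategory is \emph{thick} if it has the two-out-of-three property for short exact sequences. A module $M$ is \emph{rigid} if $\Ext^1_A(M,M)=0$.

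A pair $(\X,\mathcal Y)$ is a \emph{complete cotorsion pair} if $\X^\perp=\mathcal Y$, ${}^\perp\mathcal Y=\X$, and each module $M$ fits into exact sequences $0\to Y\to X\to M\to0$ and $0\to M\to Y'\to X'\to0$ with $X,X'\in\X$ and $Y,Y'\in\mathcal Y$. An extension-closed subcategory $\X$ is an exact category, with projective objects $\PP(\X)=\X\cap{}^\perp\X$.

\begin{lemma}\label{lem:approx}
Let $\X\subseteq A\md$ be extension-closed.

$(1)$ {\rm(\cite{AR,Sal})} If $\X$ is contravariantly finite and $A\in\X$, then $(\X,\X^\perp)$ is a complete cotorsion pair. If $\X$ is covariantly finite and $DA\in\X$, then $({}^\perp\X,\X)$ is a complete cotorsion pair.

$(2)$ If $\X$ is covariantly finite and $A\in\X$, then $\X$ has enough projective objects.
\end{lemma}

\begin{proof}
Part (1) combines the lemmas of Wakamatsu and Salce. For (2) we argue as in \cite[Proposition 2.18]{ZZ}. Let $P\to X$ be a projective cover of $X\in\X$, and $f\colon\Omega X\to X'$ a minimal left $\X$-approximation. The inclusion $\Omega X\to P$ factors through $f$, so $f$ is injective. Its cokernel $L$ lies in ${}^\perp\X$ by Wakamatsu's lemma. The pushout gives exact sequences $0\to X'\to E\to X\to0$ and $0\to P\to E\to L\to0$. Hence $E\in\PP(\X)$.
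\end{proof}

A module is \emph{Gorenstein projective} if it is a cycle of an exact complex of projective modules which stays exact under $\Hom_A(-,A)$. The next lemma is standard; compare \cite{BK}.

\begin{lemma}\label{lem:GP}
If $\W\in\Th(A)$ is covariantly finite and $\W\ne A\md$, then $A$ is not CM-free.
\end{lemma}

\begin{proof}
Put $\G={}^\perp\W$, so that $(\G,\W)$ is a complete cotorsion pair. As $\W$ is closed under cosyzygies, $\Ext_A^i(\G,A)=0$ for $i\ge1$. As it is closed under syzygies, $\G\cap\W=\add A$. Each $G\in\G$ has an exact sequence $0\to G\to W\to G'\to0$ with $W\in\W$ and $G'\in\G$, and then $W$ is projective. Splicing such sequences with a projective resolution shows that $G$ is Gorenstein projective. Finally $\G\neq\add A$, because $\G^\perp\ne A\md$.
\end{proof}

\subsection{Hovey triples}
A \emph{Hovey triple} $(\C,\F,\W)$ consists of subcategories such that $\W$ is thick and both $(\C\cap\W,\F)$ and $(\C,\F\cap\W)$ are complete cotorsion pairs. In particular $A\in\C\cap\W$, $DA\in\F\cap\W$, and the objects of $\omega$ are projective and injective in $\Z$.

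The homotopy category $\mathsf{Ho}\simeq\Z/\omega$ is the localization of $A\md$ at the monomorphisms with cokernel in $\W$ and the epimorphisms with kernel in $\W$ \cite{Hov}. It is triangulated, and short exact sequences induce triangles \cite[Theorem 6.20]{NP}. We write $\Sigma$ for its shift.

By Lemma \ref{lem:approx}(1), Gillespie's construction takes the following form in $A\md$.

\begin{theorem}[{\cite[Theorem 3.2]{Gil}}]\label{thm:gil}
Let $\W\in\Th(A)$ be contravariantly finite, and $(\C,\V)$ a complete cotorsion pair with $\V\subseteq\W$. Then $(\C,(\C\cap\W)^\perp,\W)$ is a Hovey triple.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.9, Propositions 7.1 and 2.18]{ZZ}}]\label{thm:zz}
Let $(\C,\F,\W)$ be a Hovey triple in $A\md$.

$(1)$ It is non-exceptional if and only if $\Z$ has enough projective objects and $\PP(\Z)=\omega$.

$(2)$ If $\Z$ has enough projective objects and $X,Z\in\Z$, then $\Ext^1_A(Z,X)$ is isomorphic to the group of \emph{ghosts} $Z\to\Sigma X$ in $\mathsf{Ho}$. These are the maps whose composite with every map $P\to Z$, $P\in\PP(\Z)$, is zero.

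$(3)$ If $A$ is representation-finite, then $\Z$ has enough projective and enough injective objects.
\end{theorem}

\subsection{Auslander--Reiten duality}
We use the formulas
\[\Ext^1_A(X,\tau N)\cong D\sHom_A(N,X),\qquad \Ext^1_A(N,X)\cong D\oHom_A(X,\tau N).\]
The following is a case of Iyama's higher Auslander--Reiten duality \cite{Iya}.

\begin{lemma}\label{lem:dual}
Suppose that $\Ext^1_A(Q,A)=0$. Then ${}^\perp(\tau\Omega Q)=Q^\perp$. For $\W\in\Th(A)$, one has $\tau\Omega Q\in\W$ if and only if $\tau Q\in\W$.
\end{lemma}

\begin{proof}
Let $P_2\to P_1\to P_0\to Q$ be the start of a minimal projective resolution. Every map from $\Omega Q$ to a projective module extends to $P_0$. Thus $\Ext^1_A(Q,X)\cong\sHom_A(\Omega Q,X)\cong D\Ext^1_A(X,\tau\Omega Q)$ for all $X$.

Let $\nu=D\Hom_A(-,A)$. The hypothesis says that $\nu P_2\to\nu P_1\to\nu P_0$ is exact. The kernels of these two maps are $\tau\Omega Q$ and $\tau Q$. This gives an exact sequence $0\to\tau\Omega Q\to\nu P_2\to\tau Q\to0$ with injective middle term.
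\end{proof}

\section{\bf Exceptional Hovey triples from rigid modules}

In this section $A$ is an arbitrary Artin algebra.

\begin{theorem}\label{thm:crit}
For a contravariantly finite $\W\in\Th(A)$ the following are equivalent.

$(1)$ There is an exceptional Hovey triple $(\C,\F,\W)$ with $\C$ covariantly finite.

$(2)$ There is an indecomposable module $Q\notin\W$ with $\Ext^1_A(Q,A\oplus Q)=0$ and $\tau Q\in\W$.

\noindent For $Q$ as in $(2)$, one may take $\C=Q^\perp$ and $\F=(Q^\perp\cap\W)^\perp$.
\end{theorem}

\subsection{The projective objects of $\C$}
The subcategory $\PP(\C)$ is known as the coheart of the cotorsion pair $(\C,\F\cap\W)$ \cite{LN}. By a \emph{fibrant replacement} of $M$ we mean a module $E\in\F$ occurring in an exact sequence $0\to M\to E\to S\to0$ with $S\in\C\cap\W$.

\begin{proposition}\label{prop:coheart}
Let $(\C,\F,\W)$ be a Hovey triple with $\C$ covariantly finite.

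$(1)$ The category $\Z$ has enough projective objects. They are the direct summands of the fibrant replacements of the modules in $\PP(\C)$.

$(2)$ The triple is exceptional if and only if $\PP(\C)\not\subseteq\W$.

$(3)$ Every $Q\in\PP(\C)$ satisfies $\Ext^1_A(Q,A\oplus Q)=0$ and $\tau Q\in\W$.
\end{proposition}

\begin{proof}
(1) Both $\PP(\C)$ and $\C\cap\W$ are contained in the extension-closed subcategory $\C\cap{}^\perp\Z$. So a fibrant replacement of a module in $\PP(\C)$ lies in $\PP(\Z)$.

Let $Z\in\Z$. Lemma \ref{lem:approx}(2) provides an exact sequence $0\to C\to Q\to Z\to0$ with $C\in\C$ and $Q\in\PP(\C)$. Choose a fibrant replacement $0\to C\to Z'\to S\to0$, and note that $Z'\in\Z$. The pushout $E$ of $Q\leftarrow C\to Z'$ fits into exact sequences
\[0\to Z'\to E\to Z\to0,\qquad 0\to Q\to E\to S\to0 .\]
The first shows that $E\in\Z$, and then the second shows that $E$ is a fibrant replacement of $Q$. Hence $\Z$ has enough projective objects. If $Z\in\PP(\Z)$, the first sequence splits.

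(2) A module lies in $\W$ if and only if its fibrant replacements do. By (1), $\PP(\Z)=\omega$ is therefore equivalent to $\PP(\C)\subseteq\W$. Now apply Theorem \ref{thm:zz}(1).

(3) The vanishing holds because $A\oplus Q\in\C$. By Lemma \ref{lem:dual}, $\C\subseteq Q^\perp={}^\perp(\tau\Omega Q)$. So $\tau\Omega Q\in\C^\perp\subseteq\W$, and hence $\tau Q\in\W$.
\end{proof}

\subsection{The Hovey triple of a rigid module}
Part (3) of the proposition has a converse.

\begin{proposition}\label{prop:build}
Let $\W\in\Th(A)$ be contravariantly finite, and $Q$ a module with $\Ext^1_A(Q,A\oplus Q)=0$ and $\tau Q\in\W$. Put $\C=Q^\perp$. Then $(\C,(\C\cap\W)^\perp,\W)$ is a Hovey triple, $\C$ is covariantly finite, and $\PP(\C)=\add(A\oplus Q)$.
\end{proposition}

\begin{proof}
Put $\V=\add(DA\oplus\tau\Omega Q)$. By Lemma \ref{lem:dual}, ${}^\perp\V=\C$ and $\V\subseteq\W$. Since $Q$ is rigid, $Q\in\C={}^\perp\V$. This says that $\V\subseteq Q^\perp={}^\perp\V$, so $\V$ is extension-closed. It is covariantly finite because it has an additive generator. Thus $(\C,\V)$ is a complete cotorsion pair, and Theorem \ref{thm:gil} gives the Hovey triple.

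Since $A\oplus Q$ is rigid, Lemma \ref{lem:approx}(1) also shows that $(\add(A\oplus Q),\C)$ is a complete cotorsion pair. Therefore $\C$ is covariantly finite, and ${}^\perp\C=\add(A\oplus Q)\subseteq\C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit} and Theorem A}
Given (1), Proposition \ref{prop:coheart} shows that $\PP(\C)$ has an indecomposable object outside $\W$, and that this object satisfies (2). Given (2), the triple of Proposition \ref{prop:build} is exceptional by Proposition \ref{prop:coheart}(2).

If $A$ is representation-finite, all subcategories are functorially finite, and we obtain Theorem A(2). Theorem A(1) follows, since $\langle\tau Q\rangle$ is the smallest member of $\Th(A)$ containing $\tau Q$. \hfill$\square$

\section{\bf Exceptional Hovey triples from Nakayama algebras}

\subsection{Notation and the main result}
We refer to \cite[IV.2]{ARS} for Nakayama algebras. Suppose that $A$ is connected Nakayama with no simple projective module. Its simple modules $S_i$ and their projective covers $P_i$ are indexed by integers modulo $n$, in such a way that $\rad P_i$ has top $S_{i+1}$. Let $c_i$ be the length of $P_i$, so that $c_i\le c_{i+1}+1$, and put $M_{i,l}=P_i/\rad^lP_i$. For $1\le l<c_i$,
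\[\tau M_{i,l}=M_{i+1,l},\qquad \Omega M_{i,l}=M_{i+l,c_i-l}.\]

Following Ringel \cite{Rin}, call $i\in\mathbb Z$ \emph{black} if $c_i\le c_{i+1}$. If $i$ is black, then $P_{i+1}$ is injective. Otherwise $\rad P_i\cong P_{i+1}$, and $S_i$ has projective dimension one. The algebra is selfinjective exactly when all integers are black.

Put $\gamma(i)=i+c_i$, and call $i$ \emph{cyclically black} if $\gamma^m(i)$ is black for all $m\ge0$. By \cite[Lemmas 4 and 5]{Rin}, a non-projective module $M_{i,l}$ is Gorenstein projective if and only if $i$ and $i+l$ are cyclically black.

\begin{theorem}\label{thm:nak}
For a connected non-selfinjective Nakayama algebra $A$ the following are equivalent.

$(1)$ There is an exceptional Hovey triple in $A\md$.

$(2)$ $A$ is not CM-free.

$(3)$ $A$ has no simple projective module, and there are cyclically black integers $a,b$ with $a<b<a+c_a$.

\noindent Moreover, every $\W\in\Th(A)$ with $\W\ne A\md$ is the trivial class of an exceptional Hovey triple.
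\end{theorem}

\subsection{Proof of Theorem \ref{thm:nak}}
If $A$ has a simple projective module, then it has finite global dimension. In that case $\Th(A)=\{A\md\}$ and all three conditions fail. Assume that there is no such module. Then (2) and (3) are equivalent by Ringel's result.

We prove the last assertion first. Some integer $j$ is not black. Hence $n\ge2$, and $S_j\in\W$ because it has finite projective dimension. As $\W$ is proper, it misses some simple module. Going around the cycle, we find $i$ with
\[S_i\notin\W,\qquad \tau S_i=S_{i+1}\in\W .\]
The first condition forces $i$ to be black. So every map $A\to S_{i+1}$ factors through the injective module $P_{i+1}$, and $\Ext^1_A(S_i,A)\cong D\oHom_A(A,S_{i+1})=0$. Also $S_i$ is rigid, since $n\ge2$. Thus Theorem \ref{thm:crit} applies with $Q=S_i$.

If (1) holds, then $\Th(A)$ has a proper member by Theorem A, and (2) follows from Lemma \ref{lem:GP}. Conversely, let $G$ be Gorenstein projective and not projective. Then
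\[\{M\mid \Ext^m_A(G,M)=0\text{ for all }m\gg0\}\]
belongs to $\Th(A)$. It does not contain $A/\rad A$, because $G$ has infinite projective dimension. The last assertion now gives (1). \hfill$\square$

\subsection{Examples}

\begin{example}
For a single relation of length $t$ and $n\ge2$, one has $c_i=t+n-i$ for $1\le i\le n$. The black integers are the multiples of $n$, and $\gamma$ adds $t$ to each of them. So (3) says that $n\mid t$ and $t\ge2n$, which is \cite[Theorem B(1)]{ZZ}.

The Kupisch series $(3,3,4)$ belongs to neither family of \cite{ZZ}. Here (3) holds with $a=1$ and $b=2$, so an exceptional triple exists.
\end{example}

\begin{example}
Theorem B does not extend to all representation-finite algebras. Let $A$ be given by a loop $x$ at a vertex $1$, an arrow $1\to2$, and the relation $x^2=0$. This string algebra is representation-finite, and its selfinjective dimension is one on both sides. So ${}^\perp A$ consists of the Gorenstein projective modules. The only non-projective indecomposable one is $G=(k\xrightarrow{1}k)$, and $P_1$ is a non-split extension of $G$ by $G$. Thus $A$ is not CM-free, but by Theorem A it has no exceptional Hovey triple.
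\end{example}

\section{\bf Exceptional Hovey triples from selfinjective algebras}

\subsection{Coverings and the main result}
In this section $A$ is a connected, non-semisimple, representation-finite selfinjective algebra over an algebraically closed field $k$. We keep the notation $\Delta,r,\phi,\theta$ of the introduction, put $g=\phi\tau^r$, and let $h$ be the Coxeter number of $\Delta$.

\begin{theorem}\label{thm:self}
The conditions $(1)$--$(4)$ of Theorem {\rm C} are equivalent.
\end{theorem}

By Happel \cite{Hap}, the mesh category of $\mathbb Z\Delta$ is the category of indecomposable objects of $\mathcal D=D^b(k\Delta\md)$. We need two classical facts.

\begin{fact}\label{fact:cover}
(1) (\cite{Rie}) There is a covering functor $\pi$ from the indecomposable objects of $\mathcal D$ onto those of $A\smd$. It satisfies
\[\sHom_A(\pi X,\pi Y)\cong\bigoplus_{i\in\mathbb Z}\Hom_{\mathcal D}(X,g^iY),\qquad \pi gX=\pi X,\qquad \pi\tau X=\tau\pi X .\]

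(2) (\cite{Asa}) The number $r$ is a multiple of $h-1$, with two possible exceptions, both having $\theta=1$. In the first, $\Delta=\mathbb A_m$. In the second, $\Delta=\mathbb D_{3u}$ with $u\ge2$, and $r$ is a multiple of $2u-1$.
\end{fact}

One also has $\pi(X[1])=\Omega^{-1}\pi X$. Indeed, the Serre functor sends $X$ to the unique indecomposable object receiving a non-zero map from $X$ which is killed by all radical maps out of that object. A covering functor preserves this property, and the two Serre functors are $\tau[1]$ and $\tau\Omega^{-1}$.

\subsection{Thick subcategories and rigid modules}

\begin{lemma}\label{lem:orbit}
Let $\W\in\Th(A)$ with $\W\ne A\md$.

$(1)$ No $\tau$-orbit of non-projective indecomposable modules is contained in $\W$.

$(2)$ $\W$ is the trivial class of an exceptional Hovey triple if and only if it contains a non-projective indecomposable rigid module.
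\end{lemma}

\begin{proof}
(1) If $\W$ contains a $\tau$-orbit, it contains the middle terms of the almost split sequences ending in that orbit. Hence it contains all adjacent $\tau$-orbits. The stable Auslander--Reiten quiver is connected, so $\W=A\md$.

(2) Note that $\tau$ preserves rigidity and that $\Ext^1_A(-,A)=0$. If $Q$ is as in Theorem \ref{thm:crit}, then $\tau Q$ is a module of the required kind. Conversely, let $M\in\W$ be such a module. Its $\tau$-orbit is finite, so by (1) it contains some $Q\notin\W$ with $\tau Q\in\W$. Apply Theorem \ref{thm:crit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:self}}
The implication $(1)\Rightarrow(2)$ follows from Theorem A. If $\tau=\Omega^l$ on objects, then every member of $\Th(A)$ is $\tau$-stable. So Lemma \ref{lem:orbit}(1) gives $(2)\Rightarrow(3)$. If $(*)$ fails, then $\tau=g^i[l]$ on $\mathbb Z\Delta$ for some $i,l$, by Lemma \ref{lem:comb}(1). Applying $\pi$ gives $\tau=\Omega^{-l}$ on objects. This proves $(3)\Rightarrow(4)$.

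Assume (4), and take $X,Y$ as in Lemma \ref{lem:comb}(2). The subcategory
\[\W=\{M\mid\sHom_A(M,\Omega^l\pi Y)=0\text{ for all }l\in\mathbb Z\}\]
belongs to $\Th(A)$. It contains $\pi X$ by Fact \ref{fact:cover}(1), and it does not contain $\pi Y$. By Lemma \ref{lem:orbit}(2), it remains to show that $\pi X$ is rigid. We have
\[D\Ext^1_A(\pi X,\pi X)\cong\bigoplus_{i\in\mathbb Z}\Hom_{\mathcal D}(X,g^{-i}\tau X).\]
In the coordinates of \S7, $X=(0,v)$ and $g^{-i}\tau X=(2ri-2,\phi^{-i}v)$. A non-zero summand requires $0\le 2ri-2\le h-2$, which is impossible if $r>h/2$. Since $(*)$ implies $h>2$, only the two exceptions in Fact \ref{fact:cover}(2) are left.

If $\Delta=\mathbb A_m$ and $\theta=1$, then $v$ is an end vertex. So $\Hom_{\mathcal D}(X,(j,v))\ne0$ only for $j=0$. But $2ri-2\neq0$, because $(*)$ gives $r\ge2$.

If $\Delta=\mathbb D_{3u}$ and $r=s(2u-1)$, then $(*)$ forces $s\ge2$, since $\gcd(2u-1,3u-1)=1$. Thus $r\ge4u-2>3u-1=h/2$. \hfill$\square$

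\subsection{The Types over selfinjective Nakayama algebras}
Let $A=kC_n/J^t$ with $d=\gcd(n,t)\ge2$ and $t\ge3$.

\begin{theorem}\label{thm:type}
There is an exceptional Hovey triple of Type {\rm I} in $A\md$ if and only if $t\ge4$. There is one of Type {\rm II} if and only if $n\ge3$.
\end{theorem}

Let $T\subseteq\mathbb Z/n\mathbb Z$ satisfy $T+d=T$ and $t':=t|T|/n\ge2$. Let $e$ be the sum of the vertex idempotents in $T$, and put $B=eAe$. Among any $t$ consecutive integers, exactly $t'$ have residue in $T$. So each $eP_i$ is uniserial of length $t'$. Hence $B\cong kC_{|T|}/J^{t'}$ is selfinjective and all $eP_i$ are projective. It follows that
\[\W_T=\{M\mid eM\text{ is a projective }B\text{-module}\}\]
belongs to $\Th(A)$. It contains $S_i$ exactly when $i\notin T$.

Put $L=Ae\otimes_B-$. This functor preserves projective modules, and $eLN\cong N$ naturally. The kernel and cokernel of the counit $LeM\to M$ are annihilated by $e$.

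\begin{lemma}\label{lem:type}
Let $(\C,\F,\W_T)$ be a Hovey triple, and $\mathcal Q$ the additive closure of $e\PP(\C)$ in $B\smd$. Then $\Z$ is Frobenius if and only if $\tau_B\mathcal Q=\mathcal Q$.
\end{lemma}

\begin{proof}
The counit becomes invertible in $\mathsf{Ho}$. So $M\mapsto eM$ and $L$ induce mutually inverse equivalences between $\mathsf{Ho}$ and $B\smd$. Under them, $\Sigma$ corresponds to $\Omega_B^{-1}$ on objects. By Proposition \ref{prop:coheart}(1), $\PP(\Z)/\omega$ corresponds to $\mathcal Q$.

Let $X\in\Z$ be indecomposable and not in $\omega$, and put $N=eX$ in $B\smd$. Let $\delta\colon\tau_B^{-1}N\to\Omega_B^{-1}N$ be the connecting map of the Auslander--Reiten triangle starting at $N$. It factors through every non-zero map ending at $\Omega_B^{-1}N$. Since ghosts form an ideal, Theorem \ref{thm:zz}(2) shows that $X$ is injective in $\Z$ if and only if $\delta$ is not a ghost. Now $\delta a\ne0$ exactly when $a$ is a split epimorphism. So $X$ is injective if and only if $\tau_B^{-1}N\in\mathcal Q$. The lemma follows from Theorem \ref{thm:zz}(3).
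\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
Let $U\subseteq T$ be non-empty with $(U+1)\cap T=\emptyset$. Then $Q=\bigoplus_{i\in U}S_i$ is rigid, $Q\notin\W_T$ and $\tau Q\in\W_T$. Propositions \ref{prop:build} and \ref{prop:coheart} give an exceptional triple for which $\mathcal Q$ is the additive closure of the simple $B$-modules indexed by $U$. Since $\tau_B$ permutes the simple modules cyclically, this triple is of Type I if $U=T$ and of Type II otherwise.

Suppose that $t\ge4$. Take $U=T=d\mathbb Z$ if $t\ge2d$, and $U=T=\{0,2\}+d\mathbb Z$ if $t=d$. This gives Type I. Suppose that $n\ge3$. Take for $T$ the complement of $1+d\mathbb Z$, and $U=\{0\}$. Then $|T|\ge n/2>1$ and $t'\ge t/2>1$, so this gives Type II.

Now assume that $t=3$ or $n=2$, and let $(\C,\F,\W)$ be exceptional. By Lemma \ref{lem:orbit}, $\W$ contains a rigid non-projective module $M_{i,l}$. We have $l\in\{1,t-1\}$. This is clear for $t=3$. For $n=2$ and $2\le l\le t-2$, rigidity is contradicted by the non-split sequence
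\[0\to M_{i,l}\to M_{i,l+2}\oplus M_{i,l-2}\to M_{i,l}\to0 .\]
Taking a syzygy if necessary, we see that $\W$ contains a simple module, say $S_1$. Since $\Omega^2S_i=S_{i+t}$, it contains $S_i$ for all $i\in1+d\mathbb Z$.

Let $T$ be the complement of $1+d\mathbb Z$. Then $\W$ contains all modules annihilated by $e$, so $M\in\W$ if and only if $LeM\in\W$. Thus $\W$ is the preimage under $e$ of $\W'=\{N\mid LN\in\W\}$. As $L$ preserves surjections, every short exact sequence of $B$-modules is the image of one of $A$-modules. Hence $\W'$ is a proper member of $\Th(B)$. Here $B$ is $kC_{2n/3}/J^2$ or $k[x]/(x^{t/2})$. Theorem \ref{thm:self} gives $\W'=\add B$, that is, $\W=\W_T$.

If $n=2$, then $\tau_B$ fixes every object of $B\smd$, so the triple is of Type I.

Let $t=3$. The non-projective indecomposable modules $Q$ with $\tau Q\in\W_T$ are $S_i$ and $M_{i+1,2}$ for $i\in3\mathbb Z$. They are sent by $e$ bijectively to the simple $B$-modules. If the non-zero subcategory $\mathcal Q$ were $\tau_B$-stable, Proposition \ref{prop:coheart}(3) would force all of them to lie in $\PP(\C)$. This contradicts $\Ext^1_A(S_0,M_{1,2})\neq0$. So the triple is of Type II.
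\end{proof}

\section{\bf Hovey triples over arbitrary Artin algebras}

\subsection{The trivial class is functorially finite}
We build an approximation by universal extensions, as in Eklof and Trlifaj \cite{ET}. We then use the Hovey triple to show that it is finitely generated up to injective summands. Infinitely generated modules are used for related finiteness questions in \cite{KS,BK}.

\begin{theorem}\label{thm:ff}
Let $A$ be an Artin algebra and $(\C,\F,\W)$ a Hovey triple in $A\md$. Then $\W$ is functorially finite. In particular, the triple is obtained from Theorem {\rm\ref{thm:gil}} with $\V=\F\cap\W$.
\end{theorem}

\begin{proof}
Fix $Y\in\F$.

\vskip5pt
{\bf Claim 1.} There is a possibly infinitely generated module $H\supseteq Y$ such that $\Ext^1_A(\W,H)=0$, and every finitely generated submodule of $H/Y$ lies in a submodule belonging to $\W$.

Put $H_0=Y$. Given $H_m$, choose an exact sequence
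\[0\to H_m\to H_{m+1}\to\bigoplus_{(W,\xi)}W\to0\]
whose restriction to the summand indexed by $(W,\xi)$ is $\xi$. Here $W$ runs over the isomorphism classes in $\W$, and $\xi$ over $\Ext^1_A(W,H_m)$. Each $\xi$ becomes zero in $\Ext^1_A(W,H_{m+1})$. Since $\Ext^1_A(W,-)$ commutes with direct limits, $H=\bigcup H_m$ satisfies $\Ext^1_A(\W,H)=0$.

We prove the second property for $L_m=H_m/Y$ by induction on $m$. Let $N\subseteq L_{m+1}$ be finitely generated. After enlarging $N$, we may assume that its image in $L_{m+1}/L_m$ is a finite subsum $W'$. The finitely generated module $N\cap L_m$ lies in some $W''\subseteq L_m$ with $W''\in\W$. Then $N+W''$ is an extension of $W'$ by $W''$, so it belongs to $\W$.

\vskip5pt
Write $I(M)$ for the injective envelope of $M$. For $W\in\W$ one has $I(W)/W\in\W$, so every map $W\to H$ extends to $I(W)$. Thus maps to $H$ which factor through $\W$ vanish in $\oHom_A(-,H)$. Put $\bar A=A/\rad A$.

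\vskip5pt
{\bf Claim 2.} $\oHom_A(\bar A,H)$ has finite length over the centre of $A$.

Write $\bar A=C/V$ with $C\in\C$ and $V\in\F\cap\W$. Suppose that a composite $C\to\bar A\xrightarrow{f}H$ factors through an injective module. Then it extends to $I(C)$, and the extension vanishes on $V$. So $f$ factors through $I(C)/V\in\W$. Hence $\oHom_A(\bar A,H)\to\oHom_A(C,H)$ is injective. It now suffices to show that $\Hom_A(C,Y)\to\oHom_A(C,H)$ is surjective.

Let $f\colon C\to H$. By Claim 1, the induced map $\bar f\colon C\to H/Y$ lands in a submodule $W\in\W$. Choose an exact sequence $0\to V'\to S\xrightarrow{q}W\to0$ with $S\in\C$ and $V'\in\F\cap\W$. Then $S\in\C\cap\W$. As $\Ext^1_A(C,V')=0$, we can write $\bar f=qu$ with $u\colon C\to S$. As $\Ext^1_A(S,Y)=0$, the map $q$ lifts to $q'\colon S\to H$. Now $f-q'u$ takes values in $Y$, and $q'u$ factors through $S\in\W$. This proves Claim 2.

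\vskip5pt
{\bf Claim 3.} There is an exact sequence $0\to Y\to K\to W\to0$ in $A\md$ with $K\in\W^\perp$ and $W\in\W$.

Since $A$ is noetherian, $H=H'\oplus E$, where $E$ is injective and $H'$ has no non-zero injective submodule. A non-zero map from a simple module $S$ to $H'$ cannot extend to $I(S)$, because the extension would be a monomorphism. So $\Hom_A(\bar A,H')=\oHom_A(\bar A,H')$. By Claim 2 the socle of $H'$ has finite length, and therefore so does $H'$.

Write $E=E_1\oplus E_2$ with $E_1$ finitely generated and $Y\subseteq K:=H'\oplus E_1$. Then $K\in\W^\perp$, and $K/Y$ is a finitely generated direct summand of $H/Y$. By Claim 1 it lies in a submodule belonging to $\W$, of which it is again a direct summand. So $K/Y\in\W$.

\vskip5pt
By composing with a fibrant replacement, we obtain Claim 3 for every $Y\in A\md$. Let $P\to M$ be a projective cover of a module $M$, and take $Y=\Omega M$. The pushout gives an exact sequence $0\to K\to W'\to M\to0$, where $W'$ is an extension of $W$ by $P$. Thus $W'\to M$ is a right $\W$-approximation, and $\W$ is contravariantly finite. Applying this to the Hovey triple $(D\F,D\C,D\W)$ over $A^{\rm op}$ shows that $\W$ is covariantly finite.
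\end{proof}

\subsection{An application}

\begin{corollary}\label{cor:none}
Let $(\C,\F,\W)$ be a Hovey triple in $A\md$, where $A$ is an Artin algebra.

$(1)$ If $A$ is CM-free, then $\W=A\md$.

$(2)$ If $A$ is connected and selfinjective, and $\tau M\in\langle M\rangle$ for all $M$, then $\W=A\md$ or $\W=\add A$.

\noindent In both cases the triple is not exceptional. In particular, symmetric algebras have no exceptional Hovey triples.
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:ff} and Lemma \ref{lem:GP}.

(2) Put $\G={}^\perp\W$. By Theorem \ref{thm:ff}, $(\G,\W)$ is a complete cotorsion pair. For $W\in\W$ and $G\in\G$ we have $\sHom_A(W,G)\cong D\Ext^1_A(G,\tau W)=0$. Replacing $W$ by $\Omega W$ gives $\Ext^1_A(\W,\G)=0$.

Let $S$ be simple, and choose an exact sequence $0\to W\to G\to S\to0$ with $W\in\W$ and $G\in\G$. Its first map is stably zero, so $S\cong G\oplus\Omega^{-1}W$ in $A\smd$. Hence $S\in\G$ or $S\in\W$. There are no extensions between $\G$ and $\W$ in either direction, and $A$ is connected. So one of the two classes contains all simple modules, and therefore all modules. This proves (2).

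If $\W=A\md$, then $\Z=\omega$ and all its exact sequences split. If $\W=\add A$, then $A$ is selfinjective and $\Z=A\md$. Neither triple is exceptional. Finally, a symmetric algebra satisfies $\tau\cong\Omega^2$, and Hovey triples decompose along blocks.
\end{proof}

\section{\bf Appendix}

\subsection{Coordinates on $\mathbb Z\Delta$}
Fix a vertex $v$ of $\Delta$. We write the vertices of $\mathbb Z\Delta$ as pairs $(j,w)$, where $w\in\Delta$ and $j\in\mathbb Z$ has the parity of the distance from $v$ to $w$. There is an arrow $(j,w)\to(j+1,w')$ whenever $w$ and $w'$ are adjacent. The following description is classical; see \cite{Gab,Hap}. One has
\[\tau(j,w)=(j-2,w),\qquad g(j,w)=(j-2r,\phi w),\qquad (j,w)[1]=(j+h,\sigma w).\]
Here $\sigma$ is the non-trivial automorphism for $\mathbb A_m$ with $m\ge2$, for $\mathbb D_m$ with $m$ odd, and for $\mathbb E_6$. Otherwise $\sigma$ is the identity. The values of $h$ for $\mathbb A_m,\mathbb D_m,\mathbb E_6,\mathbb E_7,\mathbb E_8$ are $m+1,\,2m-2,\,12,\,18,\,30$.

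Put $X=(0,v)$ and $u_j=\sum_w\dim\Hom_{\mathcal D}(X,(j,w))\cdot w$. Then $u_j=0$ unless $0\le j\le h-2$. If $N$ is the adjacency operator of $\Delta$, then
\[u_0=v,\qquad u_{j+1}=Nu_j-u_{j-1}\quad(0\le j\le h-2).\]
We call the set of $(j,w)$ with $\Hom_{\mathcal D}(X,(j,w))\ne0$ the \emph{support}.

\subsection{Orbits which miss the support}

\begin{lemma}\label{lem:comb}
Let $\Gamma$ be the abelian group of automorphisms of $\mathbb Z\Delta$ generated by $g$ and $[1]$.

$(1)$ If $(*)$ fails, then $\tau\in\Gamma$.

$(2)$ If $(*)$ holds, there are an end vertex $v$ of $\Delta$ and a vertex $Y$ of $\mathbb Z\Delta$ such that $X=(0,v)$ satisfies $\Hom_{\mathcal D}(X,Y')=0$ for all $Y'\in\Gamma Y$.
\end{lemma}

\begin{proof}
(1) Always $\tau^h=[-2]\in\Gamma$, and $\tau^{h/2}\in\Gamma$ if $\sigma=1$. Further, $\tau^r\in\Gamma$ if $\theta=1$, and $\tau^{r+h/2}=g[-1]\in\Gamma$ if $\phi=\sigma\ne1$. When $(*)$ fails, this provides two powers of $\tau$ with coprime exponents, except for $\mathbb D_m$ with $m$ even and $\theta=2$. In that case use $\tau^{m-1}$ and $\tau^{2r}=g^2$.

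\vskip5pt
(2) {\bf Case 1.} Let $\Delta=\mathbb A_m$ with $m\ge2$. Number the vertices $1,\dots,m$ along the chain, and take $v=1$. The support is $\{(w-1,w)\mid1\le w\le m\}$. By $(*)$, $\Gamma$ is contained in the group generated by $\tau^p$ and $[1]$ for some prime $p\mid h$. Since $\sigma w=h-w$, the orbit of $(y,w)$ can meet the support only if $y\equiv w-1$ or $y\equiv-w-1\pmod{2p}$. Take $Y=(2,1)$ if $p\ge3$, and $Y=(3,2)$ if $p=2$.

\vskip5pt
{\bf Case 2.} Let $\Delta=\mathbb D_m$ with $\theta\le2$, or let $\Delta$ be of type $\mathbb E$.

For $\mathbb D_m$, take the chain $1,\dots,m-2$ with two further vertices joined to $m-2$, numbered so that $\phi$ fixes $v=1$. By the recursion, the two further vertices occur only in $u_{m-2}$.

For $\mathbb E_m$, take the chain $1,\dots,m-1$, and join the vertex $m$ to $3$ if $m=6,7$ and to $5$ if $m=8$. The recursion gives the following values of $u_0,\dots,u_{h/2-1}$. We write a sum of vertices as a word, so that $33$ means twice the vertex $3$.
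\[
\begin{array}{ll}
\mathbb E_6,\ v=6:&6,\ 3,\ 24,\ 135,\ 246,\ 33;\\
\mathbb E_7,\ v=1:&1,\ 2,\ 3,\ 47,\ 35,\ 246,\ 135,\ 247,\ 33;\\
\mathbb E_8,\ v=1:&1,\ 2,\ 3,\ 4,\ 5,\ 68,\ 57,\ 46,\ 35,\ 248,\ 135,\ 246,\ 357,\ 468,\ 55.
\end{array}
\]
The remaining values are $u_{h-2-j}=u_j$. This yields the third column of the next table.
\[
\begin{array}{c|c|c|c|c}
\Delta&O&j\text{ with }u_j\text{ meeting }O&p&y\\ \hline
\mathbb D_m&\{m-1,m\}&m-2&\text{a prime divisor of }m-1&m\\
\mathbb E_6&\{1,5\}&3,\ 7&2&1\\
\mathbb E_6&\{6\}&0,\ 4,\ 6,\ 10&3&2\\
\mathbb E_7&\{1\}&0,\ 6,\ 10,\ 16&3&2\\
\mathbb E_8&\{1\}&0,\ 10,\ 18,\ 28&3\text{ or }5&2
\end{array}
\]
By $(*)$, we can choose a row for $\Delta$ and a prime $p$ in it with $p\mid r$. Put $Y=(y,w)$ with $w\in O$. The set $O$ is stable under $\phi$ and $\sigma$, and $2p\mid h$. So every $(j,w')\in\Gamma Y$ has $w'\in O$ and $j\equiv y\pmod{2p}$. No entry in the third column satisfies this congruence.

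\vskip5pt
{\bf Case 3.} Let $\Delta=\mathbb D_4$ and $\theta=3$. Denote the centre by $z$ and the ends by $v,b,c$. The support is
\[\{(0,v),\ (1,z),\ (2,b),\ (2,c),\ (3,z),\ (4,v)\}.\]
If $3\mid r$, take $Y=(5,z)$. All first coordinates in its orbit are congruent to $5$ modulo $6$. If $3\nmid r$, take $Y=(2,v)$. Its orbit consists of the vertices $(2-2ri+6l,\phi^iv)$. Such a vertex has second coordinate $v$ exactly when its first coordinate is congruent to $2$ modulo $6$. In both cases the orbit misses the support.
\end{proof}

\end{document}
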